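\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\MVME}[1]{{}_{#1}\mathrm{MVME}}
\newcommand{\MME}[1]{{}_{#1}\mathrm{MME}^{*}}
\newcommand{\MVPH}[1]{{}_{#1}\mathrm{MVPH}}
\newcommand{\MPH}[1]{{}_{#1}\mathrm{MPH}^{*}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Elementary Proofs of Equivalence and Separation for Multivariate Matrix-Exponential and Phase-Type Classes}
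\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peralta~\cite{peralta2026} recently proved that the multivariate matrix-exponential classes $\MVME{}$ and $\MME{}$ are equal, and that the phase-type class $\MPH{}$ is a proper subclass of $\MVPH{}$ in three or more variates. We give short elementary proofs of both results. For the equality, we write down the required representation directly, as a rank-one perturbation of a Markov chain that deletes the letters of a word one at a time. No realization theorem is needed. For the separation, we use a distribution carried by two rays, whose density along one of them has a zero. This example works in every dimension $n\ge2$, so it also settles the bivariate case, which was left open.
\end{abstract}

\section{Introduction}

A phase-type (PH) distribution is the law of the lifetime of a finite Markov chain, and a matrix-exponential (ME) distribution is a law on $[0,\infty)$ with a rational Laplace transform. The two families share their matrix formulas, and differ in whether the matrices must obey Markovian sign constraints~\cite{neuts1981,asmussenbladt1997,bladtnielsen2017}.

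Each family has two natural multivariate extensions. Kulkarni~\cite{kulkarni1989}, building on~\cite{assaf1984}, let one Markov chain collect several rewards during its lifetime. The resulting laws form the class $\MPH{}$, and the same transform formula without sign constraints defines $\MME{}$. Bladt and Nielsen~\cite{bladtnielsen2010} instead required all non-negative linear combinations of the coordinates to be PH or ME, which gives the classes $\MVPH{}$ and $\MVME{}$. Each reward class lies inside the corresponding projection class, and~\cite{bladtnielsen2010} left open whether the inclusions are strict.

Peralta~\cite{peralta2026} showed that $\MVME{}=\MME{}$ in every dimension, and that $\MPH{}\ne\MVPH{}$ in dimension $n\ge3$. His proof of the equality starts from a realization theorem of multidimensional systems theory (see~\cite{alpay2003}). It then changes the realization three times: to normalize the closing vector, to move the variables to the diagonal, and to make the matrix stable. His proof of the separation shows that the leading form of an $\MPH{}$ denominator is a product of linear forms, and that a vector of Wishart traces violates this condition. He also sketches a second argument, based on the curved support of the same example~\cite[Remark~4.4]{peralta2026}. Neither argument reaches $n=2$, and that case is stated there as open.

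We prove both results from first principles. For the equality, we express the transform in the variables $1/(1+s_j)$, in which every monomial is the transform of the rewards collected along a fixed sequence of exponential phases. The numerator then supplies an initial vector and the denominator a vector of signed restart weights. One rank-one identity gives the transform and the stability of the matrix together. Restarting a chain through a rank-one term is a familiar device from PH renewal theory~\cite{neuts1981}. The roles of numerator and denominator are those of the univariate companion form~\cite{asmussenbladt1997}, and states indexed by words are customary for rational series~\cite{berstel2011}. What makes the combination work here is that all restart paths are padded to the same length, so that the restart term leaves the spectrum unchanged.

For the separation, we use the classical fact that a PH density cannot vanish inside $(0,\infty)$; see~\cite{ocinneide1990}. We place a density with such a zero on the diagonal ray, and an Erlang density on a second ray. Every projection superimposes the two rays and is an explicit mixture of sums of exponentials. A Markov reward vector, however, cannot have the zero. We see this by conditioning on the states visited, as in~\cite[Remark~4.4]{peralta2026}, but we examine the density where that remark examines the support. The argument is the same for all $n\ge2$.

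Section~\ref{sec-defs} fixes the definitions. Section~\ref{sec-me} proves the equality and Section~\ref{sec-ph} the separation. Section~\ref{sec-remarks} closes with some comparisons.

\section{Definitions and preliminaries}\label{sec-defs}

Let $n\ge2$ and $\R_+=[0,\infty)$. For a random vector $\bm X$ in $\R_+^n$, write $L_{\bm X}(\mathbf s)=\E[e^{-\langle\mathbf s,\bm X\rangle}]$. We denote by $\one$ a column of ones, by $\mathbf e_1$ the first unit vector, and by $\Delta(\mathbf v)$ the diagonal matrix with diagonal $\mathbf v$. A matrix is \emph{Hurwitz-stable} if its eigenvalues have negative real parts. As in~\cite{peralta2026}, a left subscript on a class gives the number of variates.

\begin{definition}[PH and ME]
A law on $\R_+$ is PH if it is the law of the absorption time of a finite continuous-time Markov chain, with immediate absorption allowed. It is ME if its Laplace transform is rational.
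\end{definition}

We use two textbook facts~\cite{bladtnielsen2017}. The PH class contains the exponential laws and is closed under positive scaling, convolution and finite mixing. An ME variable $Z$ satisfies $\E[e^{\varepsilon Z}]<\infty$ for some $\varepsilon>0$.

\begin{definition}[$\MPH{n}$ and $\MME{n}$]
Consider a finite Markov chain $(J_t)$ with initial sub-probability row vector $\balpha$, transient subgenerator $\mathbf T$ and absorption time $\tau$. Let $\mathbf K\ge0$ have one row for each transient state and $n$ columns. The class $\MPH{n}$ consists of the laws of the vectors $\bm X$ with $X_j=\int_0^\tau\mathbf K_{J_tj}\,\mathrm dt$. Their transforms are
\begin{equation}\label{eq-kulkarni}
 L_{\bm X}(\mathbf s)=p_0+\balpha\bigl(\Delta(\mathbf K\mathbf s)-\mathbf T\bigr)^{-1}\mathbf t,
\end{equation}
where $\mathbf t=-\mathbf T\one$ and $p_0=1-\balpha\one$. The class $\MME{n}$ consists of all laws on $\R_+^n$ whose transform has the form~\eqref{eq-kulkarni} with $p_0\ge0$, arbitrary real $\balpha,\mathbf K,\mathbf t$, and a real Hurwitz-stable $\mathbf T$.
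\end{definition}

\begin{definition}[$\MVPH{n}$ and $\MVME{n}$]
We write $\bm X\in\MVPH{n}$ if $\langle\mathbf a,\bm X\rangle$ is PH for all $\mathbf a\in\R_+^n\setminus\{0\}$, and $\bm X\in\MVME{n}$ if $L_{\bm X}$ is a rational function.
\end{definition}

By~\cite{bladtnielsen2010}, rationality of $L_{\bm X}$ is equivalent to all these projections being ME. The definition in~\cite{peralta2026} asks that $L_{\bm X}$ be proper as well. Since $L_{\bm X}$ is bounded on $\R_+^n$, the degree of its numerator automatically does not exceed that of its denominator.

\begin{remark}\label{rem-easy}
Cramer's rule in~\eqref{eq-kulkarni} gives $\MME{n}\subseteq\MVME{n}$. The total reward collected by a finite transient chain at non-negative rates is PH~\cite{kulkarni1989,bladtnielsen2017}. Applied to the rates $\mathbf K\mathbf a$, this gives $\MPH{n}\subseteq\MVPH{n}$.
\end{remark}

\begin{remark}\label{rem-denominator}
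If $L_{\bm X}=P/Q$ with $P,Q$ coprime, then $Q$ has no zero in $\R_+^n$. At the origin this is taken as known in~\cite{peralta2026}; we recall the reason for completeness. Choose $\mathbf a\in(0,\infty)^n$ with $Q(\mathbf a)\ne0$. Then $\langle\mathbf a,\bm X\rangle$ is ME and has an exponential moment. So $L_{\bm X}$ is holomorphic on a complex neighbourhood $\{\min_j\operatorname{Re}s_j>-\varepsilon\}$ of $\R_+^n$, on which $QL_{\bm X}=P$. All zeros of $Q$ in this neighbourhood are thus zeros of $P$. But $\{Q=0\}$ has complex dimension $n-1$ at each of its points, while coprimality gives $\dim\{P=Q=0\}\le n-2$. Hence there are no such zeros.
\end{remark}

\section[Equivalence of MVME and MME*]{Equivalence of $\MVME{n}$ and $\MME{n}$}\label{sec-me}

We start from a Markov chain that depends only on $n$ and an integer $d\ge1$. Its transient states are the words $w=j_1\cdots j_k$ of length $1\le k\le d$ in the letters $0,1,\ldots,n$. At rate $1$ the current word loses its first letter, and the empty word is absorbing. Let $\mathbf S$ be the subgenerator. The exit vector $\mathbf t=-\mathbf S\one$ is the indicator of the one-letter words. For $1\le j\le n$, put $\mathbf K_{wj}=1$ if $w$ begins with $j$, and $\mathbf K_{wj}=0$ otherwise. Words beginning with $0$ earn no reward.

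For complex $\mathbf z=(z_0,\ldots,z_n)$ with no entry equal to $-1$, define a diagonal matrix $\mathbf D(\mathbf z)$ and a column vector $\mathbf g(\mathbf z)$ by
\[
 \mathbf D(\mathbf z)_{ww}=z_{j_1},\qquad
 \mathbf g(\mathbf z)_w=\prod_{r=1}^k\frac1{1+z_{j_r}},\qquad w=j_1\cdots j_k.
\]
Note that $\mathbf D(0,\mathbf s)=\Delta(\mathbf K\mathbf s)$ and $\mathbf D(\lambda,\ldots,\lambda)=\lambda\mathbf I$.

\begin{lemma}\label{lem-restart}
Let $\bbeta$ be a real row vector supported on the words of length $d$, with $\bbeta\one=0$, and let $\mathbf T=\mathbf S+\mathbf t\bbeta$. If $\bbeta\mathbf g(\mathbf z)\ne1$, then $\mathbf D(\mathbf z)-\mathbf T$ is invertible and
\begin{equation}\label{eq-restart}
 \bigl(\mathbf D(\mathbf z)-\mathbf T\bigr)^{-1}\mathbf t=\frac{\mathbf g(\mathbf z)}{1-\bbeta\mathbf g(\mathbf z)}.
\end{equation}
Moreover, $\mathbf t=-\mathbf T\one$, and $-1$ is the only eigenvalue of $\mathbf T$.
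\end{lemma}

\begin{proof}
Drop $\mathbf z$ from the notation. When words are ordered by length, $\mathbf D-\mathbf S$ is triangular with non-zero diagonal entries $1+z_{j_1}$. It satisfies $(\mathbf D-\mathbf S)\mathbf g=\mathbf t$, because $(1+z_j)\mathbf g_j=1$ for a letter $j$, and $(1+z_j)\mathbf g_{jw}-\mathbf g_w=0$ for a longer word $jw$. Therefore
\[
 \mathbf D-\mathbf T=(\mathbf D-\mathbf S)(\mathbf I-\mathbf g\bbeta),\qquad
 (\mathbf D-\mathbf T)\mathbf g=(1-\bbeta\mathbf g)\,\mathbf t.
\]
As $\det(\mathbf I-\mathbf g\bbeta)=1-\bbeta\mathbf g$, this proves invertibility and~\eqref{eq-restart}.

Since $\bbeta\one=0$, we have $\mathbf T\one=\mathbf S\one=-\mathbf t$. Finally, take $\mathbf z=(\lambda,\ldots,\lambda)$ with $\lambda\ne-1$. Then $\bbeta\mathbf g=(1+\lambda)^{-d}\bbeta\one=0$, so $\lambda\mathbf I-\mathbf T$ is invertible.
\end{proof}

It remains to read off $\balpha$ and $\bbeta$ from the transform.

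\begin{theorem}\label{thm-me}
For all $n\ge2$ we have $\MVME{n}=\MME{n}$. Each law in this class has a representation~\eqref{eq-kulkarni} with $\mathbf T$ Hurwitz-stable, $\mathbf t=-\mathbf T\one$, $\balpha\one=1-p_0\in[0,1]$ and $\mathbf K\ge0$.
\end{theorem}

\begin{proof}
One inclusion is in Remark~\ref{rem-easy}. For the other, let $\bm X\in\MVME{n}$ and $p_0=\Prob(\bm X=\mathbf 0)$. By Remark~\ref{rem-denominator}, $L_{\bm X}-p_0=P/Q$ for real polynomials $P,Q$ such that $Q(\mathbf 0)=1$ and $Q$ has no zero in $\R_+^n$. Let $N\ge1$ bound the degrees of $P$ and $Q$ in each variable, and put
\[
 d=nN,\qquad x_j=\frac1{1+s_j},\qquad R=(x_1\cdots x_n)^N.
\]
Since $s_j=1/x_j-1$, both $RP$ and $1-RQ$ are polynomials in $x_1,\ldots,x_n$ of total degree at most $d$. Every monomial of degree at most $d$ is an entry of $\mathbf g=\mathbf g(0,\mathbf s)$ at a word of length exactly $d$: list the indices of its factors and pad with the letter $0$. So there are constant real row vectors $\balpha,\bbeta$, supported on the words of length $d$, with
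\[
 \balpha\mathbf g=RP,\qquad \bbeta\mathbf g=1-RQ.
\]
At $\mathbf s=\mathbf 0$ these identities say that $\balpha\one=1-p_0$ and $\bbeta\one=0$. By Lemma~\ref{lem-restart}, the matrix $\mathbf T=\mathbf S+\mathbf t\bbeta$ is Hurwitz-stable, $\mathbf t=-\mathbf T\one$, and for all $\mathbf s\in\R_+^n$,
\[
 \balpha\bigl(\Delta(\mathbf K\mathbf s)-\mathbf T\bigr)^{-1}\mathbf t
 =\frac{\balpha\mathbf g}{1-\bbeta\mathbf g}=\frac{RP}{RQ}=L_{\bm X}(\mathbf s)-p_0.\qedhere
\]
\end{proof}

\section[Separation of MPH* and MVPH]{Separation of $\MPH{n}$ and $\MVPH{n}$}\label{sec-ph}

The obstruction is that a Markov reward vector which charges the event that two coordinates are equal must do so at every level.

\begin{lemma}\label{lem-positive}
Let $\bm Y\in\MPH{n}$ with $\Prob(Y_1=Y_2>0)>0$. Then there is a continuous function $h\colon(0,\infty)\to(0,\infty)$ such that $\Prob(Y_1=Y_2\in B)\ge\int_Bh(z)\,\mathrm dz$ for all Borel sets $B\subseteq(0,\infty)$.
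\end{lemma}

\begin{proof}
The sequence of transient states visited by the chain is almost surely finite, so it takes countably many values. Given that it is $\gamma=(i_1,\ldots,i_k)$,
\begin{equation}\label{eq-path}
 \bm Y=E_1\mathbf v_1+\cdots+E_k\mathbf v_k,
\end{equation}
where the $E_r$ are independent standard exponentials and $\mathbf v_r\in\R_+^n$ is row $i_r$ of $\mathbf K$ divided by $-\mathbf T_{i_ri_r}$. Fix $\gamma$ of positive probability with $\Prob(Y_1=Y_2>0\mid\gamma)>0$. Given $\gamma$, the difference $Y_1-Y_2$ is a linear combination of the $E_r$ with an atom at $0$, so all its coefficients vanish. Thus, given $\gamma$, we have $Y_1=Y_2$ almost surely, and $Y_1$ is a non-empty sum of independent exponential variables. Such a sum has a continuous, strictly positive density on $(0,\infty)$. Take for $h$ this density multiplied by $\Prob(\gamma)$.
\end{proof}

Now let $W$ and $V$ have the probability densities $(z-1)^2e^{-z}$ and $ze^{-z}$ on $(0,\infty)$. Making the choice independently of $W$ and $V$, set
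\begin{equation}\label{eq-example}
 \bm X=\begin{cases}
 (W,W,\ldots,W)^\top&\text{with probability }1/9,\\
 (2V,V,\ldots,V)^\top&\text{with probability }8/9.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm-ph}
For all $n\ge2$, the vector~\eqref{eq-example} lies in $\MVPH{n}$ and not in $\MPH{n}$. Consequently $\MPH{n}\subsetneq\MVPH{n}$.
\end{theorem}

\begin{proof}
The event $X_1=X_2$ occurs exactly in the first case of~\eqref{eq-example}, so
\[
 \Prob(X_1=X_2\in B)=\frac19\int_B(z-1)^2e^{-z}\,\mathrm dz.
\]
If $\bm X\in\MPH{n}$, Lemma~\ref{lem-positive} gives $0<h(z)\le\frac19(z-1)^2e^{-z}$ for almost every $z>0$, and so for every $z>0$ by continuity. This fails at $z=1$. Hence $\bm X\notin\MPH{n}$.

Next let $\mathbf a\in\R_+^n\setminus\{0\}$. By scaling we may assume $a_1+\cdots+a_n=1$. Then $\langle\mathbf a,\bm X\rangle$ equals $W$ in the first case and $cV$ in the second, where $c=1+a_1\in[1,2]$. Let $x=1/(1+u)$ and $y=1/(1+cu)$ be the transforms of the exponential laws with means $1$ and $c$. The transforms of $W$ and $cV$ are $x-2x^2+2x^3$ and $y^2$. The identity $cy=x\bigl(1+(c-1)y\bigr)$, familiar from the theory of acyclic PH laws~\cite{cumani1982}, gives
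\begin{align*}
 9\,\E\bigl[e^{-u\langle\mathbf a,\bm X\rangle}\bigr]
 &=x-2x^2+2x^3+8y^2\\
 &=x+2x^3+\Bigl(\frac8{c^2}-2\Bigr)x^2+\frac{16(c-1)}{c^2}\,x^2y+\frac{8(c-1)^2}{c^2}\,x^2y^2.
\end{align*}
All five coefficients are non-negative, because $1\le c\le2$. So $\langle\mathbf a,\bm X\rangle$ is a finite mixture of sums of independent exponentials, and is PH. Hence $\bm X\in\MVPH{n}$, and Remark~\ref{rem-easy} gives the last assertion.
\end{proof}

This completes the proofs of both results. The example in~\cite{peralta2026} has a joint density and ours does not, so we add that the singularity is easily removed.

\begin{remark}[An example with a joint density]
Take $n=2$, $\mathbf v=(3/2,1)^\top$, and $\bm X'=\bm X+E\mathbf v$, with $E$ a standard exponential independent of $\bm X$. By closure under convolution, $\bm X'\in\MVPH{2}$. The two cases of~\eqref{eq-example} now give densities on two disjoint open cones, on either side of $\mathbf v$. On the cone $C=\{z\one+r\mathbf v:z,r>0\}$ the density is proportional to $(z-1)^2e^{-z-r}$. It is continuous there and vanishes exactly on the half-line $H=\{\one+r\mathbf v:r>0\}$.

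Suppose that $\bm X'\in\MPH{2}$. Each sequence $\gamma$ of positive probability determines a closed cone, generated by the $\mathbf v_r$ in~\eqref{eq-path}, which is two-dimensional since $\bm X'$ has a density. Only finitely many distinct cones occur. Their union is closed and carries the law, so it contains $H$. Each of their boundary rays meets $H$ at most once, so some point $\mathbf p\in H$ is interior to one of the cones. For the corresponding $\gamma$, write $\mathbf p=\sum_r c_r\mathbf v_r$ with all $c_r>0$. The density of $(E_1,\ldots,E_k)$ is bounded away from zero near $(c_1,\ldots,c_k)$, and the linear map~\eqref{eq-path} is onto $\R^2$. So the law of $\bm X'$ dominates a positive multiple of Lebesgue measure near $\mathbf p$, a contradiction.

For $n>2$, append independent exponential coordinates as in~\cite{peralta2026}. The resulting law has a density and lies in $\MVPH{n}$. It is not in $\MPH{n}$, since deleting columns of $\mathbf K$ would give a representation of $\bm X'$.
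\end{remark}

\section{Concluding remarks}\label{sec-remarks}

Theorem~\ref{thm-me} recovers~\cite[Theorem~3.6]{peralta2026} with all its normalizations. In our representation $\mathbf S$, $\mathbf t$ and $\mathbf K$ come from a true Markov reward model that depends only on $n$ and $d$. The law enters only through the two signed vectors $\balpha$ and $\bbeta$. The number of states is large, and we have not tried to reduce it.

Theorem~\ref{thm-ph} extends~\cite[Corollary~4.7]{peralta2026} to $n=2$, so the two phase-type classes differ in every dimension above one. We have neither used nor reproved the factorization criterion of~\cite[Theorem~4.2]{peralta2026}, and our example shows that it is not sufficient for an $\MVPH{n}$ law to lie in $\MPH{n}$. Indeed, the transform of~\eqref{eq-example} has denominator
\[
 \bigl(1+\langle\one,\mathbf s\rangle\bigr)^3\bigl(1+\langle\one+\mathbf e_1,\mathbf s\rangle\bigr)^2,
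\]
whose leading form is a product of non-negative linear forms. The support, a union of two rays, is polyhedral as well. A characterization of $\MPH{n}$ must therefore take account of the zeros of densities, in addition to the denominator and the support.

\end{document}
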